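\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{defs}{Definition}

\title{Sharp Asymptotics of the Synchronization Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A codeword of length $N$ enters a discrete memoryless channel at a time chosen
uniformly among $A$ instants, and the receiver sees noise at all other times.
Tchamkerten, Chandar, and Wornell found the largest exponential growth rate
$\alpha$ of $A$ that is compatible with reliable communication. We study the
largest level $A^*$ itself, at a prescribed error probability $\eps<1/2$.

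Our first theorem gives $A^*$ to within a constant factor for every channel with
$0<\alpha<\infty$. For almost every channel,
$$\ln A^*=N\alpha+\sqrt{NV}\,\Phi^{-1}(2\eps)+\tfrac12\ln N-\ln\ln N+O(1),$$
where $V$ is a divergence variance. The remaining channels are identified
explicitly, and for them one or both of the logarithmic terms disappear. We also
treat every fixed number of messages. From three messages on, the correction
$\ln\ln N$ is replaced by one of order $\sqrt{\ln N}$ or $\ln N$, according to
whether the zero-error capacity is positive or zero.

Our second theorem identifies the constant factor, and so gives $A^*$ to within
$1+o(1)$, for almost every channel.

As examples we treat antipodal signaling with hard decisions and the binary
symmetric channel, both to within a constant factor for every fixed number of
messages.
\end{abstract}

\begin{IEEEkeywords}
Asynchronous communication, average likelihood ratio, dispersion, finite
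blocklength, synchronization threshold
\end{IEEEkeywords}

\section{Introduction}

A receiver that does not know when a message will arrive must search for it in
a long stretch of noise. If the stretch is long enough, the noise imitates every
codeword somewhere and communication fails. Tchamkerten, Chandar, and Wornell
\cite[Theorem 1]{TCW} located this transition on the exponential scale. For
codewords of length $N$ and a channel $Q$ with idle input $\star$, it occurs
when the number $A$ of possible starting times is $e^{N\alpha+o(N)}$, where
\begin{align}\label{alpha}
\alpha=\max_x D(Q(\cdot|x)\|Q(\cdot|\star))
\end{align}
is called the synchronization threshold.

This result has been extended in several ways. The same threshold governs the
location of a sync word, and it admits a strong converse \cite{CTW,TCW2}; see
also \cite{SJR}. Below the threshold, the largest rate per codeword symbol is
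known \cite{CTT,Pol}, and bounds on the rate per unit of expected delay are
given in \cite{TCW,TCW2}. The closest works to ours are the normal
approximations of Polyanskiy \cite{Pol} and of Li and Tchamkerten \cite{LT}.
They fix an asynchronism exponent strictly below $\alpha$ and expand the
logarithm of the number of messages up to its $\sqrt N$ term. To our knowledge,
the largest tolerable value of $A$ has been known only to within a factor
$e^{o(N)}$.

Here we reduce this uncertainty to a constant factor for every channel, and to a
factor $1+o(1)$ for almost every channel. The first three terms of the expansion
have the form familiar from binary hypothesis testing \cite{Str}. The next term
is specific to the present problem. It arises because each codeword should be as
far from noise as possible, which makes the codewords alike, and yet they must
be told apart.

Section \ref{pform} sets up the problem and Section \ref{result} states the
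results. The proofs are in Section \ref{analysis}, except for two lemmas on sums
of independent variables that are proved in the Appendix. Section \ref{concl}
lists what is left open.

\section{Problem formulation and background}\label{pform}

We use the model of \cite{TCW}. The channel has finite alphabets $\mathcal X$
and $\mathcal Y$, rows $Q_x=Q(\cdot|x)$, and an idle input $\star\in\mathcal X$.
We identify inputs with equal rows, delete outputs that cannot occur, and assume
that at least two inputs remain. One of $M\ge2$ equiprobable messages is
encoded into a word of $\mathcal X^N$. Transmission begins at a time $\nu$ that
is uniform on $\{1,\dots,A\}$ and independent of the message. At all other times
the input is $\star$. The receiver knows $A$, observes $Y_1,Y_2,\dots$, and
declares a message. The error probability is averaged over the message and
$\nu$.

\begin{defs}
Let $\eps^*(N,M,A)$ be the least error probability over all codebooks and
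decoders. For $0<\eps<1-1/M$, the \emph{maximal asynchronism level} is
$$A^*(N,M,\eps)=\sup\{A:\eps^*(N,M,A)\le\eps\}.$$
\end{defs}

If $Q_\star(y)=0$ for some $y$, the message can be conveyed by the number of
occurrences of $y$, and $A^*=\infty$ for large $N$. We therefore assume
throughout that $Q_\star(y)>0$ for all $y$, so that $0<\alpha<\infty$.

The threshold of \cite{TCW} is defined at rate zero, where the decoding delay is
unconstrained. The best decoder thus applies maximum likelihood to
$Y_1,\dots,Y_{A+N-1}$. Let $\pr_\star$ be the law under which
$(Y_i)_{i\in\mathbb Z}$ are i.i.d.\ $Q_\star$. For a word $c=(x_1,\dots,x_N)$
and $t\in\mathbb Z$ put
$$L_t(c)=\prod_{i=1}^N\frac{Q_{x_i}(Y_{t+i-1})}{Q_\star(Y_{t+i-1})}.$$
The law of the output when $c$ starts at time $0$ is
$d\pr_c=L_0(c)\,d\pr_\star$. The maximum likelihood error probability $P_e$ of a
codebook $c_1,\dots,c_M$ satisfies
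\begin{align}\label{pe}
MP_e=\ex_\star\Gamma(w_1,\dots,w_M),\qquad
w_m=\frac1A\sum_{t=1}^AL_t(c_m),\qquad
\Gamma(w)=\sum_mw_m-\max_mw_m .
\end{align}
Sorting the $w_m$ shows that $\Gamma(w)/M$ is at least the average of
$\frac12\min(w_m,w_{m'})$ over the pairs $m\ne m'$. Hence
$\eps^*(N,M,A)\ge\eps^*(N,2,A)$, and $A^*(N,2,\eps)$ is the largest level at
which any code has error probability at most $\eps$. It is the finite
blocklength version of the synchronization threshold.

In statistics, $w_m$ is the average likelihood ratio for a segment at an unknown
location; see Chan and Walther \cite{CW}. We analyze it by truncation and second
moments, a standard method in detection theory \cite{IS}. Similar sums with
independent terms are studied in \cite{BBM}, and the related random energy model
is used in \cite{NPW} to describe the critical window of a planted subgraph
problem. In our problem the terms are dependent, several sums compete, and all
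estimates must be uniform over the codebook.

\section{Results}\label{result}

Let $D_x$ and $V_x$ be the mean and variance of $\ln(Q_x(Y)/Q_\star(Y))$ for
$Y\sim Q_x$. Call $x$ \emph{optimal} if $D_x=\alpha$. With $\Phi$ and $\varphi$
the standard normal distribution function and density, put
$$z=\Phi^{-1}\Big(\frac{M\eps}{M-1}\Big),\qquad
V=\begin{cases}\min\{V_x:x\text{ optimal}\},&z<0,\\
\max\{V_x:x\text{ optimal}\},&z\ge0,\end{cases}\qquad
u_N=N\alpha+z\sqrt{NV}.$$
Call two inputs \emph{separated} if their rows have disjoint supports. Such a
pair exists exactly when the zero-error capacity is positive. Every channel is
of one of three types.
\begin{itemize}
\item Type I: there are at least two optimal inputs, or the optimal input is
separated from another input.
\item Type II: the channel is not of Type I, and some two inputs are separated.
\item Type III: the optimal input is unique, and no two inputs are separated.
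\end{itemize}
A channel with positive entries and a unique optimal input is of Type III and
has $V>0$. Almost every channel is of this kind.

\begin{thm}\label{main}
Fix $Q$, $M\ge2$, and $0<\eps<1-1/M$, and let $N\to\infty$. If $V=0$, then
$\ln A^*(N,M,\eps)=N\alpha+O(1)$. If $V>0$, then
$$\ln A^*(N,M,\eps)=N\alpha+z\sqrt{NV}+\tfrac12\ln N-\Lambda_N,$$
where $\Lambda_N$ is given by the following table, whose $\Theta$ terms are
positive.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
&$M=2$&$M\ge3$\\\hline
Type I&$O(1)$&$O(1)$\\
Type II&$\ln\ln N+O(1)$&$\Theta(\sqrt{\ln N})$\\
Type III&$\ln\ln N+O(1)$&$\Theta(\ln N)$
\end{tabular}
\end{center}
\end{thm}

The leading term is \eqref{alpha}. The second term settles what happens at the
threshold itself.

\begin{cor}
Suppose $V_x>0$ for every optimal $x$. Vanishing error probability is achievable
at levels $A_N$ if and only if $(N\alpha-\ln A_N)/\sqrt N\to\infty$. Moreover,
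$\eps^*(N,2,\lceil e^{N\alpha}\rceil)\to1/4$.
\end{cor}
\begin{proof}[Proof of the Corollary]
Take $M=2$. As $\eps$ increases from $0$ to $1/2$, the coefficient $z\sqrt V$
increases continuously from $-\infty$ to $\infty$, and it vanishes at
$\eps=1/4$. Both claims follow from Theorem \ref{main}, since its direct part
holds at all smaller levels as well (Proposition \ref{ach}).
\end{proof}

\subsection*{Examples: two channels with binary output}
Let $0<\xi<1/2$. In the example of \cite{TCW}, antipodal signals are followed by
hard decisions. The two signals are flipped with probability $\xi$, and $\star$
produces a fair bit. Both signals are optimal, so the channel is of Type I and
for every fixed $M$
$$\ln A^*=N\big[\ln2+\xi\ln\xi+(1-\xi)\ln(1-\xi)\big]
+z\sqrt{N\xi(1-\xi)}\,\ln\frac{1-\xi}{\xi}+\tfrac12\ln N+O(1).$$
The binary symmetric channel with crossover probability $\xi$ and $\star=0$ is
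of Type III, so $\Lambda_N=\ln\ln N+O(1)$ for $M=2$. For $M\ge3$ we shall prove
\begin{align}\label{bsc}
\Lambda_N=\frac{\alpha}{4B}(\ln N-\ln\ln N)+O(1),\qquad
B=-\ln\big(2\sqrt{\xi(1-\xi)}\big).
\end{align}
With $t=\frac12\ln\frac{1-\xi}\xi$ we have $\alpha=2t\tanh t$ and
$B=\ln\cosh t$, and differentiation gives $2B<\alpha<4B$. The coefficient of
$\ln N$ in $\ln A^*$ is therefore $1/2$ for two messages and negative for three
or more.\hfill$\square$

\medskip
We turn to the constant factor. Let $M=2$ and let the channel be of Type III,
with optimal input $x^*$. Define
$$\chi(x)=-\ln\inf_{0<s<1}\sum_yQ_x(y)^sQ_{x^*}(y)^{1-s},\qquad
\kappa=\min_{x\ne x^*}\frac{\alpha-D_x}{\chi(x)}\in(0,\infty).$$
Here $\chi(x)$ is the Chernoff information between $x$ and $x^*$. For a word
$c=(x_1,\dots,x_N)$ let
\begin{gather*}
k(c)=\sum_{i=1}^N(\alpha-D_{x_i}),\qquad \Sigma=\sum_{|j|<N}L_j(c),\\
G_c(u)=\ex_c\min(1,e^u/\Sigma),\qquad H(c)=\ex_c\ln\big(\Sigma/L_0(c)\big).
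\end{gather*}
We call $k(c)$ the \emph{cost} of $c$, for channels of every type. The quantity
$H(c)$ measures the uncertainty about the exact position of $c$ once its
approximate position is known. The function $G_c$ is continuous and increases
from $0$ to $1$, strictly until it reaches $1$. Put
$u_N^*=\max_{c\in\mathcal X^N}G_c^{-1}(2\eps)$.

\begin{thm}\label{exact}
For a channel of Type III with $V>0$, and $0<\eps<1/2$,
$$A^*(N,2,\eps)=(1+o(1))\,\frac{2\sqrt{NV}}{\kappa\,\varphi(z)\ln N}\;e^{u_N^*},
\qquad u_N^*=u_N+O(1).$$
Suppose also that $\ln(Q_{x^*}(Y)/Q_\star(Y))$, $Y\sim Q_{x^*}$, is nonlattice,
and let $\mu$ be its third central moment. Then
$$u_N^*=N\alpha+z\sqrt{NV}+\frac{\mu}{6V}(z^2-1)+h-1+o(1),\qquad
h=\lim_{N\to\infty}\max_{c\in\mathcal X^N}\big[H(c)-k(c)\big],$$
where the limit exists and is finite.
\end{thm}
The nonlattice condition holds for almost every channel with at least three
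outputs.

\subsection{Coding near the threshold}
Our codewords repeat an optimal input $x^*$ except at $O(\ln N)$ positions,
which we call \emph{marks}. A constant factor in $A$ changes the error
probability by order $N^{-1/2}$. The marks must therefore distinguish the words
with error $O(N^{-1/2})$, under every relative shift.

For Type I, marks of bounded total cost suffice. For Type II, a sparse pattern
of $O(\sqrt{\ln N})$ marks makes two separated inputs meet at every small shift.
For Type III, the number of marks must be of order $\ln N$.

\subsection{Origin of the $\ln\ln N$ term}
The following explanation is informal and is not used in the proofs. Let the
first of two words have no marks, and let the second have cost $k$ of order
$\ln N$. One might expect to lose a multiple of $k$ in $\ln A$. However, the
decoder can declare the second message whenever it finds no convincing
occurrence of either word. The weakness of the second word then matters only if
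the noise imitates the first. Lowering $A$ by a factor $k$ gives this event a
probability of order $1/k$, which compensates for the cost. The loss in $\ln A$
is thus $\ln k$. Only one message can serve as the default, so for $M\ge3$ the
marks of the other words are paid in full.

\section{Analysis}\label{analysis}

After three lemmas we prove the converse of Theorem \ref{main}, then its direct
part, and then Theorem \ref{exact}. Throughout, $N$ is large, and $C$ denotes
positive constants that depend only on $Q$, $M$, and $\eps$ and may change from
line to line. We write $\ex[X;\mathcal A]$ for $\ex[X\one_{\mathcal A}]$.

Under $\pr_c$, the variable $S=\ln L_0(c)$ is a sum of independent, uniformly
bounded terms. Its mean is $N\alpha-k(c)$ and its variance is
$v(c)=\sum_iV_{x_i}$. Let $F_c$ be its distribution function and
$\sigma(c)=\sqrt{1+v(c)}$. The Berry--Esseen theorem \cite[XVI.5]{Fel} gives,
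when $v(c)>0$,
\begin{align}\label{be}
\sup_u\Big|F_c(u)-\Phi\Big(\frac{u-N\alpha+k(c)}{\sqrt{v(c)}}\Big)\Big|
\le\frac C{\sqrt{v(c)}}.
\end{align}
Hence $S$ falls in any unit interval with probability at most $C/\sigma(c)$.
Summing over unit intervals, as in \cite[Lemma 47]{PPV}, gives for all $a>0$
\begin{align}\label{ac}
\ex_c\big[\sqrt{L_0/a};L_0\le a\big]+\ex_c\big[\sqrt{a/L_0};L_0>a\big]
\le\frac C{\sigma(c)},\qquad \pr_\star(L_0>a)\le\frac C{a\sigma(c)}.
\end{align}
The same bounds hold for the product over a subset of the positions, with the
corresponding variance.

Pad all words with $\star$ on both sides. Start $c$ at time $0$ and $c'$ at time
$j$, and say that simultaneous symbols \emph{face} each other. Let
$d_j=d_j(c,c')$ be the number of times at which the facing symbols differ. Write
\begin{align}\label{factor}
L_0(c)=UR,\qquad L_j(c')=UR',
\end{align}
where $U$ collects the factors at the times of agreement. Under $\pr_\star$, $U$
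has mean one and is independent of $(R,R')$. Put
$\beta_j(c,c')=\ex_\star\min(L_0(c),L_j(c'))=\ex_\star\min(R,R')$ and
$\rho=\max_{x\ne x'}\sum_y\sqrt{Q_x(y)Q_{x'}(y)}<1$. Then
\begin{align}\label{beta}
\beta_j\le\ex_\star\sqrt{RR'}\le\rho^{d_j},\qquad
\beta_j\ge e^{-Cd_j}\ \text{ if no facing symbols are separated.}
\end{align}
The lower bound holds because the minimum of two products is at least the
product of the minima.

Given a truncation level $a>0$, split the average likelihood ratio of $c$ into
$$p_c=\frac1A\sum_{t=1}^AL_t(c)\one\{L_t(c)\le a\},\qquad
q_c=\frac1A\sum_{t=1}^AL_t(c)\one\{L_t(c)>a\}.$$
Note that $\ex_\star p_c=F_c(\ln a)$. For a codebook we write $p_m,q_m,F_m,k_m$
for the quantities attached to $c_m$, and we order the words so that
$k_1\le\dots\le k_M$. Since $(x-\Delta)^+\le x^2/(4\Delta)$,
\begin{align}\label{gap}
\ex X^+\le\frac{\Var X}{4\Delta}\qquad\text{whenever }\ex X\le-\Delta<0 .
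\end{align}
Finally, call the channel \emph{regular} if it has a unique optimal input $x^*$
and $V>0$. In that case a word $c$ has at most $Ck(c)$ marks, and
$|v(c)-NV|\le Ck(c)$.

\begin{lem}[small terms]\label{small}
Suppose $k(c)\le N^{2/3}$ or $\ln a\ge N\alpha-N^{3/5}$. Then
$$\sum_{|j|<N}\ex_c\big[\sqrt{L_j(c)/a};L_0(c)\le a\big]\le\frac C{\sigma(c)},
\qquad \Var_\star p_c\le\frac{Ca}{A\sigma(c)}.$$
For a regular channel, $\sigma(c)$ may be replaced by $\sqrt N$.
\end{lem}
\begin{proof}
Disjoint windows are independent, so
$$\Var_\star p_c\le\frac1A\sum_{|j|<N}\ex_\star[L_0L_j;L_0\le a,L_j\le a]
\le\frac aA\sum_{|j|<N}\ex_c\big[\sqrt{L_j/a};L_0\le a\big].$$
It remains to bound the sum.

Suppose $k(c)\le N^{2/3}$. Each $\star$ costs $\alpha$, so at least $N/2$
symbols of $c$ differ from $\star$. For $0<|j|<N$, a residue class modulo $|j|$
contains at most $2N/|j|$ positions of the word. Thus at least $|j|/4$ classes
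contain a symbol other than $\star$. The padded word is not constant on such a
class, and therefore
\begin{align}\label{auto}
d_j(c,c)\ge|j|/4 .
\end{align}
By \eqref{factor}, the $j$th term of the sum equals
$\ex_\star[\sqrt{RR'}\,U\sqrt{UR/a};UR\le a]$. Condition on $(R,R')$ with $R>0$
and apply \eqref{ac} to $U$ at level $a/R$. The term is at most
$C\rho^{d_j}/\sqrt{1+v'}$, where $v'\ge v(c)-Cd_j$ is the variance of $\ln U$
under $\pr_c$. Since $1+v(c)\le(1+v')(1+Cd_j)$, it is at most
$C\rho^{d_j}\sqrt{1+d_j}/\sigma(c)$. Now sum over $j$ using \eqref{auto}. For a
regular channel, $\sigma(c)\ge\sqrt N/C$ in this case.

Suppose $k(c)>N^{2/3}$ and $\ln a\ge N\alpha-N^{3/5}$. Hoeffding's inequality
gives $\pr_c(L_0>aN^{-8})\le N^{-8}$, so $\ex_c[L_0/a;L_0\le a]\le2N^{-8}$. As
$\ex_c[L_j/L_0]\le1$, the Cauchy--Schwarz inequality bounds each term by
$2N^{-4}$. This suffices because $\sigma(c)\le C\sqrt N$.
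\end{proof}

\begin{lem}[large terms]\label{large}
(a) For all words $c,c'$ and all $a>0$,
$$\ex_\star\min(q_c,q_{c'})\le\sum_{|j|<N}\beta_j(c,c')
+\frac{CA}{a\sigma(c)\sigma(c')}.$$
(b) Let the channel be regular. If $k(c),k(c')\le\ln^2N$, $|j|\le\ln^5N$,
$A\ge N$, and $|\ln a-u_N|\le2\ln N$, then
$\ex_\star\min(q_c,q_{c'})\ge\beta_j(c,c')/C$.
\end{lem}
\begin{proof}
(a) For nonnegative numbers,
$\min(\sum_sx_s,\sum_ty_t)\le\sum_{s,t}\min(x_s,y_t)$. Pairs of overlapping
windows give the sum of the $\beta_j$. For the at most $A^2$ pairs of disjoint
windows, use $\min(x,y)\le\sqrt{xy}$, independence, and the consequence
$\ex_\star[\sqrt{L_0(c)};L_0(c)>a]\le C/(\sqrt a\,\sigma(c))$ of \eqref{ac}.

(b) Pair window $t$ of $c$ with window $t+j$ of $c'$. There are at least $A/2$
such pairs, so
$$\ex_\star\min(q_c,q_{c'})\ge\tfrac12\,\ex_\star[U\min(R,R');U\min(R,R')>a].$$
If $\min(R,R')$ is positive, it is at least $e^{-Cd_j}$. The right side is
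therefore at least $\frac12\beta_j\pr_c(\ln U>\ln a+Cd_j)$. Here $d_j\le C\ln^5N$,
and $|\ln U-S|\le Cd_j$ under $\pr_c$. By \eqref{be}, the probability tends
uniformly to $1-\Phi(z)>0$.
\end{proof}

The next lemma is proved in the Appendix. Put $\bar k=\min(k,\ln^2N)$ and, when
$V>0$, $\gamma=\varphi(z)/\sqrt V$.

\begin{lem}\label{cdf}
(a) For each real $y$ there are $\omega>0$ and $K_0\ge1$ such that, for all
words $c$ and all $K\ge K_0$,
$$\pr_c\big(S-\ex_cS\le y\sqrt{v(c)}+K\big)\ge\Phi(y)+\omega\min(1,K/\sigma(c)).$$
(b) For a regular channel, every word $c$, and $|t|\le2\ln N$,
$$F_c(u_N+t)\ge\Phi(z)+\frac{\gamma(\bar k(c)+t)-C}{\sqrt N}.$$
If $k(c)\le\ln^2N$, the reverse inequality holds with $+C$ in place of $-C$.
\end{lem}

\begin{prop}[Converse]\label{conv}
The upper bounds on $A^*$ in Theorem \ref{main} hold.
\end{prop}
\begin{proof}
Consider a codebook with $P_e\le\eps$ at level $A$. The function
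$\Gamma(w)=\min_{m'}\sum_{m\ne m'}w_m$ is superadditive, and it is nondecreasing
and $1$-Lipschitz in each coordinate. By \eqref{pe}, for every truncation level
and every vector $\theta$,
\begin{align}\label{lower}
(M-1)\Phi(z)=M\eps\ge\Gamma(\theta)-\sum_m\ex_\star(\theta_m-p_m)^+
+\ex_\star\min(q_1,q_2).
\end{align}

\emph{Step 1: $V=0$.} Take $\ln a=N\alpha+2K$, with $K$ a large constant. If
$z<0$, set $y=0$. If $z\ge0$, set $y=z+1$; in this case all optimal inputs have
variance zero, so $v(c)\le Ck(c)$. In both cases
$k(c)+2K\ge y\sqrt{v(c)}+K$ for every word, and Lemma \ref{cdf}(a) gives
$F_c(\ln a)\ge\Phi(y)$. With $\theta_m=\Phi(y)$, \eqref{lower} and Lemma
\ref{small} give $\Phi(z)\ge\Phi(y)-C\sqrt{a/A}$. Since $y>z$, we get
$A\le Ce^{N\alpha}$.

\emph{Step 2: a bound for all channels with $V>0$.} A word has at most $Ck(c)$
symbols that are not optimal. Thus $v(c)\le NV+Ck(c)$ if $z\ge0$, and
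$v(c)\ge NV-Ck(c)$ if $z<0$. In either case
$$z\sqrt{v(c)}\le z\sqrt{NV}+Ck(c)/\sqrt N\le z\sqrt{NV}+k(c).$$
Take $\ln a=u_N+K$ with a constant $K\ge K_0$. Lemma \ref{cdf}(a) gives
$F_c(\ln a)\ge\Phi(z)+\omega\min(1,K/\sigma(c))$. Set
$\theta_m=\Phi(z)+\omega K/(2\sigma_{\max})$, where
$\sigma_{\max}=\max_c\sigma(c)=\Theta(\sqrt N)$. Then
$F_m(\ln a)-\theta_m\ge\omega/(2\sigma(c_m))$, so \eqref{gap} and Lemma
\ref{small} give $\ex_\star(\theta_m-p_m)^+\le Ca/A$. Now \eqref{lower} yields
$K/\sqrt N\le Ca/A$. Writing
$$\ln A=u_N+\tfrac12\ln N-\lambda,$$
we have shown that $\lambda\ge-C$. This settles Type I.

\emph{Step 3: the cost of the marks.} Let the channel be of Type II or III with
$V>0$, hence regular. We may assume $\lambda\le\ln N$. Take $a=A/\sqrt N$, so
that $\ln a=u_N-\lambda$ and $\Var_\star p_m\le C/N$. Let $\theta_m$ be the
lower bound on $F_m(\ln a)$ in Lemma \ref{cdf}(b). Then \eqref{lower} gives
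\begin{align}\label{key}
\gamma\sum_{m<M}(\bar k_m-\lambda)+\sqrt N\,\ex_\star\min(q_1,q_2)\le C .
\end{align}
In particular $k_{M-1}\le(M-1)\lambda+C$. By Lemma \ref{large}(b), either
$k_2>\ln^2N$ or
\begin{align}\label{conf}
\beta_j(c_1,c_2)\le\frac{C\ln N}{\sqrt N}\qquad\text{for all }|j|\le\ln^5N .
\end{align}
Suppose $k_2\le\ln^2N$, and let $n_1,n_2$ be the numbers of marks of $c_1,c_2$.
At most $n_1n_2$ shifts make a mark face a mark, so some $j$ with
$0\le j\le n_1n_2\le\ln^5N$ does not. At this shift every facing pair contains
$x^*$ or $\star$, and neither of these is separated from any input. Also
$d_j\le n_1+n_2+2j$. Comparing \eqref{beta} with \eqref{conf} gives
\begin{align}\label{prod}
(1+k_1)(1+\bar k_2)\ge(\ln N)/C .
\end{align}
For Type III we may use $j=0$ instead, and obtain $\bar k_2\ge(\ln N)/C$. Both
conclusions are trivial if $k_2>\ln^2N$.

If $M\ge3$, then $k_1\le k_2\le(M-1)\lambda+C$. Hence
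$\lambda\ge\sqrt{\ln N}/C$ for Type II, and $\lambda\ge(\ln N)/C$ for Type III.

\emph{Step 4: two messages.} Continue Step 3 with $M=2$. We may assume
$\lambda\le2\ln\ln N$. Then $k_1\le2\ln\ln N+C$, and \eqref{prod} shows that
$\bar k_2/(1+k_1)\to\infty$. Now truncate at the higher level
$a=\bar k_2A/\sqrt N$. Lemmas \ref{cdf}(b) and \ref{small} give
$$\ex_\star(p_2-p_1)\ge\frac{\gamma\bar k_2}{2\sqrt N},\qquad
\Var_\star(p_1-p_2)\le\frac{C\bar k_2}N .$$
By \eqref{gap}, $\ex_\star(p_1-p_2)^+\le C/\sqrt N$. Therefore
$$\Phi(z)\ge\ex_\star\min(p_1,p_2)\ge F_1(\ln a)-\frac C{\sqrt N}
\ge\Phi(z)+\frac{\gamma(k_1-\lambda+\ln\bar k_2)-C}{\sqrt N}.$$
Together with \eqref{prod}, this gives
\begin{align}\label{two}
\lambda\ge\ln\ln N+k_1-\ln(1+k_1)-C\ge\ln\ln N-C,
\end{align}
which completes the proof.
\end{proof}

The direct part rests on the following pointwise bound, valid for every
$\delta>0$:
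\begin{align}\label{upper}
\Gamma(w)\le\sum_{m<M}\big[p_m+\min(q_m,\delta)+(p_M-p_m-\delta)^+\big]
+\sum_{m<m'}\min(q_m,q_{m'}).
\end{align}
To prove it, put $y_m=(q_m-\delta)^+$ for $m<M$, and $y_M=q_M$. Then
$$\max_mw_m\ge p_M+\max_my_m-\sum_{m<M}(p_M-p_m-\delta)^+ .$$
This is clear if $y_M$ is maximal. Otherwise the maximal $y_m$ is positive and
$w_m=p_m+\delta+y_m$, which gives the same inequality. Subtract it from
$\sum_mw_m$ and use $\Gamma(y)\le\sum_{m<m'}\min(y_m,y_{m'})$ to get
\eqref{upper}.

\begin{prop}[Achievability]\label{ach}
The lower bounds on $A^*$ in Theorem \ref{main} hold. Error probability at most
$\eps$ is achievable at every level $A$ below these bounds.
\end{prop}
\begin{proof}
Fix an optimal input $x^*$ with $V_{x^*}=V$, and count marks relative to it.
Suppose first that $V>0$. Consider codebooks whose words have $O(\ln N)$ marks
and satisfy
\begin{align}\label{good}
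\sum_{|j|<N}\beta_j(c_m,c_{m'})=O(N^{-1/2})\qquad(m\ne m').
\end{align}
We claim that $P_e\le\eps$ whenever
\begin{align}\label{achb}
\ln A\le u_N+\tfrac12\ln N-k_{M-1}-\ln(1+k_M-k_1)-K,
\end{align}
where $K$ is a large enough constant.

Since $v(c_m)=NV+O(\ln N)$, \eqref{be} gives
$F_m(u)=\Phi((u-N\alpha+k_m)/\sqrt{NV})+O(N^{-1/2})$, uniformly in $u$. Choose a
constant $K_1\ge1$ such that $\delta=K_1(1+k_M-k_1)/\sqrt N$ satisfies
$F_M-F_m\le\delta/2$ everywhere, and take $a=\delta A$. By \eqref{ac},
$$\ex_\star\min(q_m,\delta)\le a\,\pr_\star(L_0(c_m)>a)\le C/\sqrt N .$$
Lemma \ref{small} gives $\Var_\star p_m\le C\delta/\sqrt N$, so by \eqref{gap},
$\ex_\star(p_M-p_m-\delta)^+\le C/\sqrt N$. By Lemma \ref{large}(a) and
\eqref{good},
$\ex_\star\min(q_m,q_{m'})\le O(N^{-1/2})+C/(\delta N)=O(N^{-1/2})$. Thus
\eqref{upper} gives
$$MP_e\le\sum_{m<M}F_m(\ln a)+O(N^{-1/2}),$$
uniformly in $A$. Under \eqref{achb}, $\ln a\le u_N-k_{M-1}+\ln K_1-K$. The
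right side is then at most $(M-1)\Phi(z)=M\eps$ if $K$ is large. This proves the
claim.

We now construct the codebooks. All marks lie in the middle third of the words.
The initial run of $x^*$ in the word that starts first then faces padding, so
$d_j\ge\min(|j|,\lfloor N/3\rfloor)\ge|j|/4$ for $|j|<N$.

\emph{Code 1.} Fix $x\ne x^*$ and $r\ge1$, and give $c_m$ exactly $(m-1)r$
marks, all equal to $x$. The numbers of symbols $x^*$ in two words differ by at
least $r$, so $d_j\ge r$ for every $j$. By \eqref{beta},
$\sum_{|j|<N}\beta_j\le Cr\rho^r$, and \eqref{good} holds with some
$r=O(\ln N)$. Now \eqref{achb} gives $\Lambda_N\le C\ln N$. If $M=2$, then
$k_{M-1}=0$ and it gives $\Lambda_N\le\ln\ln N+C$. If there is a second optimal
input, use it as $x$. Then all costs vanish and $\Lambda_N\le C$.

\emph{Code 2.} If some $x$ is separated from $x^*$, use Code 1 with this $x$ and
$r=1$. For $|j|\le N/4$, no mark faces padding, so the word with more marks has
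a mark facing $x^*$. Hence $\beta_j=0$. The other shifts contribute an
exponentially small amount, and $\Lambda_N\le C$.

\emph{Code 3.} Let the channel be of Type II, with separated inputs $x,x'$.
Choose an integer $J=O(\ln N)$ with $\rho^{J/4}\le1/N$, and let
$s=\lceil\sqrt{2J+1}\rceil$. For each pair $m<m'$ choose a position $i_0$. Put
$x$ in $c_m$ at the positions $i_0+i$, and $x'$ in $c_{m'}$ at the positions
$i_0+J-si'$, for $0\le i,i'<s$. Choose the $i_0$ so that different pairs use
disjoint intervals. The differences $i+si'-J$ cover all integers in $[-J,J]$, so
$\beta_j=0$ for $|j|\le J$. The other shifts contribute $O(1/N)$. Each word has
at most $Ms$ marks, and so $\Lambda_N\le C\sqrt{\ln N}$.

Finally let $V=0$. Use Code 1 with $x=\star$ and constant $r$, and take
$a=e^{(N-Mr)\alpha}$. Under $\pr_{c_m}$ we have $S=(N-(m-1)r)\alpha>\ln a$, so
$p_m=0$ almost surely. Lemma \ref{large}(a) gives
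$P_e\le\sum_{m<m'}\ex_\star\min(q_m,q_{m'})\le C(r\rho^r+A/a)$. This is at most
$\eps$ if $r$ is large and $A\le e^{N\alpha-K}$ with $K$ large.
\end{proof}

\begin{proof}[Proof of \eqref{bsc}]
On the binary symmetric channel, a shift with $d_j=d$ has
$$\beta_j=\sum_{i=0}^d\binom di\min\big(\xi^i(1-\xi)^{d-i},\xi^{d-i}(1-\xi)^i\big)
=\Theta\big(e^{-Bd}/\sqrt{1+d}\big),$$
since the terms decrease geometrically away from $i=d/2$. Choose an even integer
$d^*=(\ln N-\ln\ln N)/(2B)+O(1)$. For $d=d^*$ the above quantity is
$\Theta(N^{-1/2})$.

Give each word a run of $d^*/2$ marks in the middle third, with the runs of
different words more than $\ln^2N$ apart. Then $d_j\ge d^*+|j|$ for
$|j|\le\ln^2N$, and \eqref{good} holds. All costs equal $\alpha d^*/2$, so
\eqref{achb} gives $\Lambda_N\le\alpha d^*/2+C$.

For the converse we may assume $\lambda\le\ln N$, because $\alpha<4B$. Let
$d=d_0(c_1,c_2)$. As $M\ge3$, the costs $k_1,\dots,k_{M-1}$ are $O(\ln N)$ and
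their average is at least $(k_1+k_2)/2\ge\alpha d/2$. By \eqref{key} and Lemma
\ref{large}(b),
$$\lambda\ge\frac{\alpha d}2+\frac{\sqrt N\,e^{-Bd}}{C\sqrt{1+d}}-C .$$
If $d<d^*$, the middle term is at least
$e^{B(d^*-d)}/C\ge\alpha(d^*-d)/2-C$. In all cases
$\lambda\ge\alpha d^*/2-C$.
\end{proof}

For Theorem \ref{exact} the error probability is needed to within $o(N^{-1/2})$.
From now on $M=2$ and the channel is of Type III with $V>0$. Put
$\eta=(\ln N)^{-1/2}$. The estimates in the next two lemmas are uniform once the
implied constants in their hypotheses are fixed.

\begin{lem}[clusters]\label{cluster}
Suppose $k(c)=O(1)$, $\ln b=u_N+O(1)$, and $A=\Theta(b\sqrt N/\ln N)$. With the
truncation level $a=\eta b$,
$$\ex_\star[p_c+\min(q_c,b/A)]=G_c(\ln b)+o(N^{-1/2}).$$
\end{lem}
\begin{proof}
Let $f(x)=\min(1,b/x)$, with $f(0)=1$. Since $\min(q_c,b/A)=q_cf(Aq_c)$, the
left side is
$$\frac1A\sum_{t=1}^A\ex_\star\big[L_t\big(\one\{L_t\le a\}
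+\one\{L_t>a\}f(Aq_c)\big)\big].$$
Each expectation lies in $[0,1]$, so the indices within $N$ of either end
contribute $O(N/A)$. For any other $t$, shift $t$ to the origin. The
expectation becomes
$\ex_c[\one\{L_0\le a\}+\one\{L_0>a\}f(\Sigma'+W)]$. Here $\Sigma'$ is the sum
of the terms of $\Sigma$ that exceed $a$, and $W$ is a sum of at most $A$ terms
$L_j\one\{L_j>a\}$ with $|j|\ge N$.

The variable $W$ depends only on noise and is independent of $L_0$. By
\eqref{ac}, $\pr_c(W>0)\le CA/(a\sqrt N)=O(\eta)$. Removing $W$ therefore
changes the expectation by at most
$$\pr_c(W>0)\,\ex_c\big[\sqrt{b/L_0};L_0>a\big]=O(\sqrt{\eta/N}).$$
It remains to compare $T=\one\{L_0\le a\}+\one\{L_0>a\}f(\Sigma')$ with
$f(\Sigma)$, whose mean is $G_c(\ln b)$. Let $b'=b/\sqrt\eta$. The function $f$
is nonincreasing and $(1/b)$-Lipschitz, and $1-f(x)\le\sqrt{x/b}$. Hence
$$0\le T-f(\Sigma)\le\begin{cases}
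\eta^{1/2}\sum_{|j|<N}\sqrt{L_j/a},&L_0\le a,\\
\eta^{1/4}\sum_{|j|<N}\sqrt{L_j/b'},&a<L_0\le b',\\
\eta^{1/2}\,b'/L_0,&L_0>b'.\end{cases}$$
In the second case we used $\Sigma-\Sigma'\le\sum_{|j|<N}\sqrt{aL_j}$. Lemma
\ref{small} and \eqref{ac} give $\ex_c[T-f(\Sigma)]=O(\eta^{1/4}N^{-1/2})$.
\end{proof}

The properties of $G_c$ that we need are proved in the Appendix.

\begin{lem}\label{quant}
(a) We have $u_N^*=u_N+O(1)$, and any word attaining $u_N^*$ has cost $O(1)$.

(b) If $k(c)=O(1)$, $u=u_N+O(1)$, and $\tau>0$ is fixed, then
$\sqrt N\,[G_c(u)-G_c(u-\tau)]$ is bounded away from zero.

(c) In the nonlattice case, $h$ exists and is finite, and $u_N^*$ has the
expansion stated in Theorem \ref{exact}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $g=\frac\kappa2\ln N$ and fix $0<\tau<1/2$. By Lemma \ref{quant}, it is
enough to show that $A^*=(1+o(1))e^{u_N^*}\sqrt N/(\gamma g)$.

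For the upper bound, take a codebook with $P_e\le\eps$ at $A=A^*$. By Theorem
\ref{main}, $\lambda=\ln\ln N+O(1)$, so \eqref{two} gives $k_1=O(1)$. We claim
that
\begin{align}\label{k2}
\bar k_2\ge(1-\tau)g .
\end{align}
To prove this we may assume $k_2\le\ln^2N$, so that \eqref{conf} holds. For
$x\ne x^*$, let $n_x$ be the number of positions at which $c_2$ has $x$ and
$c_1$ has $x^*$. Chernoff's theorem \cite{Che} states that
$\sum_{y^n}\min(Q_x^n(y^n),Q_{x^*}^n(y^n))=e^{-n\chi(x)+o(n)}$. Group the
positions according to the facing symbols, and bound the minimum of products by
the product of minima. The $O(1)$ marks of $c_1$ contribute a factor bounded
away from zero, because no inputs are separated. For some $C_\tau$ independent
of $N$ we obtain
$$\beta_0(c_1,c_2)\ge C_\tau^{-1}\exp\Big(-(1+\tau)\sum_{x\ne x^*}n_x\chi(x)\Big)
\ge C_\tau^{-1}e^{-(1+\tau)k_2/\kappa}.$$
Since $1/(1+\tau)>1-\tau$, comparison with \eqref{conf} proves \eqref{k2}.

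Set $b=(1-2\tau)\gamma gA/\sqrt N$ and $a=\eta b$, so that $\ln b=u_N+O(1)$.
Pointwise,
$$\min(w_1,w_2)\ge p_1+\min(q_1,b/A)-(p_1+b/A-p_2)^+ .$$
By \eqref{k2} and Lemma \ref{cdf}(b), $p_1+b/A-p_2$ has mean at most
$-(\tau\gamma g-C)/\sqrt N$. By Lemma \ref{small}, its variance is
$O(\eta g/N)$. By \eqref{gap}, its positive part has mean $o(N^{-1/2})$. Lemma
\ref{cluster} now gives $2\eps\ge G_{c_1}(\ln b)-o(N^{-1/2})$. By Lemma
\ref{quant}(b), $G_{c_1}(\ln b-\tau)<2\eps$, so $\ln b\le u_N^*+\tau$. That is,
$$A^*\le\frac{e^{\tau}}{1-2\tau}\,\frac{\sqrt N}{\gamma g}\,e^{u_N^*}.$$

For the lower bound, let $c_1$ attain $u_N^*$. It has $O(1)$ marks. Let $x$
attain $\kappa$, and let the marks of $c_2$ be one run of
$r=\lceil(1+\tau)\ln N/(2\chi(x))\rceil$ symbols $x$. Place the run in the
middle third, more than $\ln^2N$ away from every mark of $c_1$. Then
$k_2=(1+\tau)g+O(1)$. For $|j|\le\ln^2N$ the run faces only $x^*$, and the bound
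$\min(L,L')\le L^sL'^{1-s}$ gives $\beta_j\le e^{-r\chi(x)}\le N^{-(1+\tau)/2}$.
For $\ln^2N<|j|<N$ we have $d_j\ge|j|-O(\ln N)\ge|j|/2$. Hence
$\sum_{|j|<N}\beta_j=o(N^{-1/2})$.

Set
$$b=e^{u_N^*-\tau},\qquad
A=\Big\lfloor\frac{b\sqrt N}{(1+2\tau)\gamma g}\Big\rfloor,\qquad
a=\eta b,\qquad\delta=b/A .$$
As above, $p_2-p_1-\delta$ has mean at most $-(\tau\gamma g-C)/\sqrt N$ and
variance $O(\eta g/N)$, so its positive part has mean $o(N^{-1/2})$. Since
$A/(aN)=O(\eta/\sqrt N)$, Lemma \ref{large}(a) gives
$\ex_\star\min(q_1,q_2)=o(N^{-1/2})$. By \eqref{upper} and Lemmas \ref{cluster}
and \ref{quant}(b),
$$2P_e\le G_{c_1}(u_N^*-\tau)+o(N^{-1/2})<2\eps .$$
Thus $A^*\ge A$. Letting $N\to\infty$ and then $\tau\to0$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{concl}

The largest asynchronism level at which communication is possible has been
determined to within a constant factor for every discrete memoryless channel
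with a finite positive threshold. The first two terms of its logarithm depend
only on the optimal inputs and the noise. The later terms also depend on how
cheaply two nearly optimal words can be distinguished.

Some constants remain undetermined. We have not found the constant factor for
Types I and II, or when $V=0$. For $M\ge3$ and Types II and III we have found
only the order of $\Lambda_N$, except on the binary symmetric channel. By
\eqref{key} and \eqref{upper}, what is missing there is the least total cost of
$M-1$ patterns of marks that remain distinguishable under all shifts.

Finally, our decoder may wait until time $A+N-1$, as the definition of the
threshold allows. It would be interesting to know how the lower order terms
change when the decision must be made soon after the transmission ends.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cdf}]
Write $v=v(c)$ and $k=k(c)$.

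(a) If $v\ge K^2$, then by \eqref{be} the probability is at least
$\Phi(y)+(K\min_{[y,y+1]}\varphi-C)/\sqrt v$. If $K\le v<K^2$, it is at least
$\Phi(y+1)-C/\sqrt K$. If $v<K$, then $y\sqrt v+K\ge K/2$ for large $K$, and by
Chebyshev's inequality it is at least $1-4/K$. Each bound suffices when $K_0$ is
large and $\omega$ is small.

(b) If $k>N^{2/3}$, then $F_c(u_N+t)\to1$ uniformly, by Chebyshev's inequality.
Otherwise, since $|v-NV|\le Ck$, the argument of $\Phi$ in \eqref{be} is
$$\frac{z\sqrt{NV}+t+k}{\sqrt v}=z+\frac{t+k}{\sqrt{NV}}+O(kN^{-5/6}).$$
This is at least $z+(t+\bar k)/\sqrt{NV}-o(N^{-1/2})$, and it equals
$z+(t+k)/\sqrt{NV}+o(N^{-1/2})$ when $k\le\ln^2N$. Expand $\Phi$ at $z$ and
apply \eqref{be}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quant}]
(a) Let $|u-u_N|\le\ln N$. For every word, Lemma \ref{small} gives
$$F_c(u)-G_c(u)\le\ex_c\big[\sqrt{\Sigma e^{-u}};L_0\le e^u\big]\le C/\sqrt N .$$
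For the word without marks, $\Sigma\ge L_0$ and \eqref{ac} give
$G_c(u)\le F_c(u)+C/\sqrt N$. By Lemma \ref{cdf}(b), for a large constant $K$ we
have $G_c(u_N+K)>2\eps$ for all words, and $G_c(u_N-K)<2\eps$ for the word
without marks. Hence $|u_N^*-u_N|\le K$. If $G_c(u_N^*)=2\eps$, the same lower
bound on $G_c$ forces $\bar k(c)\le C$.

(b) For $0\le J<N$ let $\Sigma_J=\sum_{|j|\le J}L_j(c)$. If $k(c)\le N^{2/3}$,
then $\ln(1+x)\le\sqrt x$, \eqref{beta}, and \eqref{auto} give
\begin{align}\label{tail}
0\le\ex_c\ln\frac\Sigma{\Sigma_J}\le\sum_{J<|j|<N}\ex_c\sqrt{L_j/L_0}
\le C\rho^{J/4}.
\end{align}
Now let $k(c)=O(1)$ and $J=\lceil\ln^2N\rceil$. There are $n=N-O(J)$ times $i$
such that the padded word equals $x^*$ throughout $[i-J,i+J]$. These times
contribute the same factor to all terms of $\Sigma_J$. Thus, under $\pr_c$,
$\ln\Sigma_J=S'+Z$, where $S'$ is a sum of $n$ independent copies of
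$\ln(Q_{x^*}(Y)/Q_\star(Y))$, the variable $Z$ is independent of $S'$, and
$|Z|=O(J)$.

Let $\zeta$ be an independent exponential variable of mean one. The function
$s\mapsto\min(1,e^{u-s})=\pr(s-\zeta\le u)$ is $1$-Lipschitz, so \eqref{tail}
gives
\begin{align}\label{smooth}
G_c(u)=\pr(S'+Z-\zeta\le u)+O(\rho^{J/4}).
\end{align}
The density of $S'+Z-\zeta$ at $u$ is at least $e^{-K}\pr(u<S'+Z\le u+K)$.
Condition on $Z$ and apply \eqref{be} to $S'$. For a large constant $K$, the
density is at least a positive constant times $N^{-1/2}$, uniformly for
$u=u_N+O(1)$. This proves (b).

(c) In the nonlattice case, Esseen's expansion \cite[XVI.4, Theorem 1]{Fel}
states that, uniformly in $x$,
$$\pr\big(S'\le n\alpha+x\sqrt{nV}\big)
=\Phi(x)+\frac{\mu(1-x^2)\varphi(x)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).$$
Let $k(c)=O(1)$ and $u=u_N+t$ with $t=O(1)$. Apply the expansion in
\eqref{smooth} at the independent random point
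$X=(u-Z+\zeta-n\alpha)/\sqrt{nV}$. By \eqref{tail},
$\ex(S'+Z)=N\alpha-k(c)+H(c)+o(1)$, and the case $J=0$ of \eqref{tail} gives
$0\le H(c)\le C$. Therefore
$$\ex X=z+\frac{t+k(c)-H(c)+1+o(1)}{\sqrt{NV}},\qquad\ex(X-z)^2=O(J^2/N).$$
Taylor's formula at $z$ gives
$$G_c(u_N+t)=2\eps+\frac\gamma{\sqrt N}
\Big[t+k(c)-H(c)+1+\frac\mu{6V}(1-z^2)+o(1)\Big].$$
Hence, uniformly over words of bounded cost,
$$G_c^{-1}(2\eps)=u_N+\frac\mu{6V}(z^2-1)+H(c)-k(c)-1+o(1).$$

Put $h_N=\max_{c\in\mathcal X^N}[H(c)-k(c)]\ge0$. By Jensen's inequality,
$H(c)\le\ln(2N)$ for every word. A maximizer thus has cost at most $\ln(2N)$.
Then $H(c)\le C$ by \eqref{tail}, and so its cost is at most $C$. Together with
(a), this proves the expansion of $u_N^*$ with $h_N\in[0,C]$ in place of $h$.

It remains to show that $h_N$ converges. A maximizer $c$ has at most $n_0$
marks, with $n_0$ independent of $N$. Fix $J\ge1$ and let
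$N,N'\ge(2J+1)(n_0+1)$ be large. Then $c$ has a run of $x^*$ of length at least
$2J$. Resize such runs, keeping their lengths at least $2J$, to obtain a word of
length $N'$. The cost is unchanged. So is the law of $\Sigma_J/L_0$, because it
depends only on the multiset of nonconstant blocks of length $2J+1$ in the
padded word. By \eqref{tail}, $h_{N'}\ge h_N-C\rho^{J/4}$. Exchanging $N$ and
$N'$ shows that $(h_N)$ is a Cauchy sequence.
\end{proof}

\end{document}
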